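\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Half Plane Bounds for Quarter Plane Walks by Counting Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson, Mishna and Yeats bounded the growth constant of a quarter plane
lattice path model by those of the half plane models that contain it, and
located the best half plane. We give a short, self-contained proof of their
theorem, singular models included. The only enumeration required is
Stirling's formula for one multinomial coefficient. The same count shows
that the best bound is exact, in any dimension, whenever some walk of the
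model reaches the interior of the orthant.
\end{abstract}

\maketitle

\section{Introduction}
The number of lattice paths confined to a cone typically grows exponentially
with their length, and the base of this exponential, the \emph{growth
constant}, is the first thing one wants to know about a model. Fayolle and
Raschel~\cite{FaRa12} found it for nonsingular small step walks in the
quarter plane. Johnson, Mishna and Yeats~\cite{JoMiYe18} explained those
values by comparing the quarter plane with the half planes that contain it.
Their Main Theorem, valid for steps of any size, says that the resulting
upper bound varies continuously with the half plane, and says where it is
smallest.

Their proof starts from the asymptotics of Banderier and
Flajolet~\cite{BaFl02} for integer steps on a half line, which rest on the
kernel method and singularity analysis. It passes to real steps by rational
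approximation and the implicit function theorem, and then examines the
critical points of a function of two variables. A second route is due to
Garbit and Raschel~\cite{GaRa16}, whose work is the closest to ours. They
express the growth constant as the minimum of a Laplace transform on the
dual cone. By sweeping that cone with rays they deduce, under mild
hypotheses, that the best half plane bound is tight. Their lower bound
combines a change of measure with a separate theorem on the survival
probability of a random walk whose drift lies in the cone. Related
probabilistic results are due to Doney~\cite{Done89} on the half line, and
to Duraj~\cite{Dura14} and Garbit~\cite{Garb14} in higher dimensions.

For a finite step set, both the singularity analysis and the probability
theory can be replaced by the following observation:
\begin{quotation}\noindent\emph{Fix about $n$ steps whose sum is within a
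bounded distance of the cone, and call any ordering of them a block. A
sequence of $n$ blocks has length about $n^2$, but strays only $O(n)$ from
the cone. One prefix of length $O(n)$ therefore moves all such sequences
inside.}
\end{quotation}
This count makes no distinction between rational and irrational slopes,
between signs of the drift, or between half planes and the quarter plane.
The rest of the Main Theorem follows from convexity.

The formula of Theorem~\ref{thm:cone}, its upper bound, the choice of step
frequencies, and the device of repeating a fixed walk to get away from the
boundary all appear in~\cite{GaRa16}, which also treats step distributions
of infinite support. Counting words of fixed composition is the method of
types~\cite{Csis98}. Concatenation of blocks is familiar from walks in
wedges~\cite{HaWh85,JaPrRe08} and from constrained coding~\cite{TaMoVa16}.
Our contribution is the short proof assembled from these ideas.

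\subsection{Conventions and notation}
Let $\mS$ be a finite multiset of vectors in $\RR^d$, called steps. Repeated
steps are regarded as distinct. A \emph{walk} in a closed convex cone $R$ is
a word in the steps all of whose partial sums lie in $R$. Write $r_n$ for
the number of such walks of length $n$. Since $R+R\subseteq R$, walks can be
concatenated, so $r_kr_n\leq r_{k+n}\leq|\mS|^{k+n}$. If there is a walk of
positive length, then all $r_n\geq1$, and the growth constant
$\lim r_n^{1/n}$ exists by Fekete's lemma.

In the plane, for $0\leq\theta\leq\pi/2$, put
\[
Q=\RR_{\geq0}^2,\qquad u_\theta=(\sin\theta,\cos\theta),\qquad
H_\theta=\{x\in\RR^2: u_\theta\cdot x\geq0\}.
\]
The growth constants for $Q$ and $H_\theta$ are denoted $K_\mS$ and
$K_\mS(\theta)$. The \emph{inventory} and the \emph{drift} are
\[
S(x,y)=\sum_{(i,j)\in\mS}x^iy^j,\qquad
\delta=(\delta_x,\delta_y)=\sum_{s\in\mS}s.
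\]

As in~\cite{JoMiYe18}, $\mS$ is \emph{singular} if it lies in a closed half
plane bounded by a line through the origin. The quarter plane model is
\emph{nontrivial} if it has a walk of positive length, and each of the two
boundary rays of $Q$ is crossed, away from the origin, by some unrestricted
walk. Every point on the polygonal path of a walk is a nonnegative
combination of steps. In a nontrivial model this is therefore true of
$(1,0)$ and $(0,1)$, and hence of every $u_\theta$. As
$u_\theta\cdot u_\theta>0$, it follows that
\begin{equation}\label{eq:nontrivial}
\text{for each $\theta\in[0,\pi/2]$ there is a step $s$ with
$u_\theta\cdot s>0$.}
\end{equation}

\subsection{The main result and the plan of the paper}
Section~\ref{sec:cone} carries out the block count. The Main Theorem
of~\cite{JoMiYe18} is Theorem~\ref{thm:main}, and its proof is completed in
Section~\ref{sec:bounds}. Sections~\ref{sec:small} and~\ref{sec:ext} are not
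needed for that proof. They record that the same count gives tightness.

\section{Walks in a half plane and in other cones}\label{sec:cone}

\subsection{Two facts about the inventory}
We work with
\[
L(v)=\sum_{s\in\mS}e^{v\cdot s},\qquad v\in\RR^d.
\]
In the plane, $L(\ln x,\ln y)=S(x,y)$ and $\nabla L(0)=\delta$.

\begin{lemma}\label{lem:L}
The function $L$ is convex, and strictly convex if $\mS$ spans $\RR^d$.
Let $C$ be a closed cone such that each nonzero $u\in C$ has $u\cdot s>0$
for some step $s$. Then there is a $T>0$ such that $L(v)>L(0)$ for all
$v\in C$ with $|v|>T$. In particular, $L$ attains its minimum on $C$.
\end{lemma}

\begin{proof}
The second derivative of $L$ in direction $u$ is
$\sum_s(u\cdot s)^2e^{v\cdot s}$, which gives the first claim. By
compactness, $\max_s u\cdot s$ is at least some $\varepsilon>0$ on the unit
vectors of $C$. Thus $L(v)\geq e^{\varepsilon|v|}$ on $C$.
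\end{proof}

\subsection{Counting blocks}
Call a walk in $R$ an \emph{entry walk} if it has positive length and ends
in the interior of $R$. The Main Theorem needs the next result only when $C$
is the ray spanned by $u_\theta$, so that $R=H_\theta$, but the general case
takes no longer.

\begin{thm}\label{thm:cone}
Let $C\subseteq\RR^d$ be a closed convex cone, and let
$R=\{x: u\cdot x\geq0\text{ for all }u\in C\}$. If $R$ has an entry walk,
then
\[
\lim_{n\to\infty}r_n^{1/n}=\min_{v\in C}L(v).
\]
\end{thm}

\begin{proof}
Fix an entry walk, with length $\ell$ and endpoint $z$. Each nonzero
$u\in C$ has $u\cdot z>0$, and so $u\cdot s>0$ for some step $s$. By
Lemma~\ref{lem:L}, some $v$ minimizes $L$ on $C$.

\emph{Upper bound.} The expansion of $L(v)^n$ has a term $e^{v\cdot x}$ for
each word of length $n$, where $x$ is the sum of the word. The term is at
least $1$ when $x\in R$. Hence $r_n\leq L(v)^n$.

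\emph{Step frequencies.} Put
\[
p_s=\frac{e^{v\cdot s}}{L(v)},\qquad
m=\sum_s p_s\,s=\frac{\nabla L(v)}{L(v)}.
\]
Moving from $v$ in a direction $u\in C$ keeps us in $C$, so minimality gives
$u\cdot m\geq0$. That is, $m\in R$. Moving slightly in either direction
$\pm v$ also keeps us in $C$, so $v\cdot m=0$.

\emph{Lower bound.} A \emph{block} is a word that uses each step $s$ exactly
$k_s=\lfloor np_s\rfloor$ times. Its length $k=\sum_sk_s$ is between
$n-|\mS|$ and $n$, and there are $B_n=k!/\prod_sk_s!$ blocks. From
$\ln j!=j\ln j-j+o(j)$ we get, as $n\to\infty$,
\begin{equation}\label{eq:blocks}
\frac{\ln B_n}{n}\longrightarrow-\sum_sp_s\ln p_s
=\ln L(v)-v\cdot m=\ln L(v).
\end{equation}

Let $\sigma=\sum_s|s|$. Fix a positive integer $a$ so large that the closed
ball of radius $2\sigma$ about $az$ lies in $R$. We claim that $an$ copies
of the entry walk, followed by any $n$ blocks, form a walk in $R$. The
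prefix stays in $R$ and ends at $anz$. The sum of a whole block is within
$\sigma$ of $nm$, and the sum of part of a block has norm at most $n\sigma$.
So after $j\leq n$ whole blocks, and possibly part of another, the position
is
\[
(anz+y)+jnm\qquad\text{with }|y|\leq j\sigma+n\sigma\leq2n\sigma.
\]
The first summand lies in $R$ by the choice of $a$, and the second because
$m\in R$. This proves the claim.

We have built $B_n^{\,n}$ distinct walks of length $N=an\ell+nk=n^2+O(n)$.
By~\eqref{eq:blocks},
\[
r_N^{1/N}\geq B_n^{\,n/N}\longrightarrow L(v).\qedhere
\]
\end{proof}

\begin{example}
Take $d=1$ and $C=R=[0,\infty)$, with real steps of both signs. The convex
function $L$ has slope $\sum_s s$ at $0$. The growth constant is therefore
$|\mS|$ if this drift is nonnegative, and the value of $L$ at its critical
point otherwise. This is the half line formula used in~\cite{JoMiYe18}.
\end{example}

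\section{Bounds for models in the quarter plane}\label{sec:bounds}

\subsection{The best half plane}

\begin{thm}[Main Theorem of Johnson, Mishna and Yeats]\label{thm:main}
Let $\mS\subset\ZZ^2$ be a finite multiset whose quarter plane model is
nontrivial.
\begin{enumerate}
\item For every $\theta\in[0,\pi/2]$ we have $K_\mS\leq K_\mS(\theta)$.
\item The function $K_\mS(\theta)$ is continuous on $[0,\pi/2]$.
\item If $\mS$ is nonsingular, then $S(x,y)$ has exactly one critical point
$(\alpha,\beta)$ in $\RR_{>0}^2$. Suppose that
\begin{equation}\label{eq:conditions}
\beta\neq1,\qquad \frac{\ln\alpha}{\ln\beta}\geq0,\qquad
\delta_x\sin\theta^*+\delta_y\cos\theta^*\leq0,
\end{equation}
where $\theta^*=\arctan(\ln\alpha/\ln\beta)$. Then $\theta^*$ minimizes
$K_\mS(\theta)$, and $K_\mS(\theta^*)=S(\alpha,\beta)$.
\item If $\mS$ is singular, or if one of the
conditions~\eqref{eq:conditions} fails, then $0$ or $\pi/2$ minimizes
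$K_\mS(\theta)$.
\end{enumerate}
\end{thm}

Two examples illustrate the statement and its hypothesis.

\begin{example}
The inventory $x+9/x+y+4/y$ has critical point $(3,2)$ and drift $(-8,-3)$.
The best half plane has $\tan\theta^*=\log_23$, which is irrational, and
gives the bound $10$. The endpoints give $K_\mS(0)=14$ and
$K_\mS(\pi/2)=11$.
\end{example}

\begin{example}
The model with inventory $y+2/y+1/x$ is trivial, because no unrestricted
walk meets the positive $x$-axis. Here $K_\mS(\pi/2)=3$. For $\theta<\pi/2$,
Theorem~\ref{thm:cone} bounds $K_\mS(\theta)$ by the value of $L$ at
$\frac{\ln2}{2\cos\theta}u_\theta$, namely $2\sqrt2+2^{-(\tan\theta)/2}$.
Thus continuity can fail without~\eqref{eq:nontrivial}.
\end{example}

\subsection{The function $K_\mS(\theta)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) This holds because $Q\subset H_\theta$.

(2) By~\eqref{eq:nontrivial}, each $H_\theta$ has an entry walk of length
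one, and Lemma~\ref{lem:L} applies with $C=Q$. With $T$ from that lemma,
Theorem~\ref{thm:cone} gives
\begin{equation}\label{eq:ray}
K_\mS(\theta)=\min_{t\geq0}L(tu_\theta)=\min_{0\leq t\leq T}L(tu_\theta).
\end{equation}
This is continuous in $\theta$, since $L(tu_\theta)$ is uniformly continuous
on $[0,T]\times[0,\pi/2]$.

The rays in~\eqref{eq:ray} cover $Q$. Consequently,
\begin{equation}\label{eq:direction}
\text{if $tu_\theta\in Q$ minimizes $L$ on $Q$, then $\theta$ minimizes
$K_\mS(\cdot)$ and $K_\mS(\theta)=\min_QL$.}
\end{equation}
It remains to locate a minimizer of $L$ on $Q$.

(3) For nonsingular $\mS$, Lemma~\ref{lem:L} applies with $C=\RR^2$, and $L$
is strictly convex. So $L$ has exactly one critical point
$c=(\ln\alpha,\ln\beta)$, which is its unique global minimizer. Under the
first two conditions in~\eqref{eq:conditions} we have $c=tu_{\theta^*}$,
where $t=\ln\beta/\cos\theta^*\neq0$. By convexity,
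\[
t\,(\delta\cdot u_{\theta^*})=\nabla L(0)\cdot c\leq L(c)-L(0)<0,
\]
so the third condition then holds exactly when $t>0$.
Hence~\eqref{eq:conditions} is equivalent to
\begin{equation}\label{eq:simple}
\alpha\geq1\quad\text{and}\quad\beta>1.
\end{equation}
In that case $c\in Q$, and~\eqref{eq:direction} shows that $\theta^*$ is a
minimizer, with $K_\mS(\theta^*)=L(c)=S(\alpha,\beta)$.

(4) By~\eqref{eq:direction}, it suffices to show that the minimum of $L$ on
$Q$ is attained on the boundary. Let $v$ be any minimizer. Suppose first
that $\mS$ is nonsingular. If $v$ were interior, it would be the critical
point $c$, and~\eqref{eq:simple} would hold, contrary to assumption.

If $\mS$ is singular, choose $w\neq0$ with $w\cdot s\leq0$ for every step
$s$. Then $L(v+tw)$ is nonincreasing in $t$. By~\eqref{eq:nontrivial}, $w$
has a negative coordinate, so $v+tw$ lies on the boundary of $Q$ for some
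$t\geq0$. That point is also a minimizer.
\end{proof}

\section{Tightness and the case of small steps}\label{sec:small}
A model has \emph{small steps} if its steps lie in $\{0,\pm1\}^2$. For
nonsingular models of this kind, tightness is obtained in~\cite{JoMiYe18} by
comparison with the formulas of~\cite{FaRa12}. We can instead apply
Theorem~\ref{thm:cone} to the quarter plane itself.

\begin{cor}\label{cor:tight}
If a nontrivial quarter plane model has a nonzero step in $Q$, then
\[
K_\mS=\min_{0\leq\theta\leq\pi/2}K_\mS(\theta).
\]
In particular, this holds for every nontrivial small step model, singular or
not.
\end{cor}

\begin{proof}
Let $s$ be a nonzero step in $Q$. If $s$ is interior, it is an entry walk.
Otherwise we may assume by symmetry that $s=(i,0)$ with $i>0$.
By~\eqref{eq:nontrivial}, some step $s'$ has a positive second coordinate,
and sufficiently many copies of $s$ followed by $s'$ form an entry walk.
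Theorem~\ref{thm:cone} with $C=R=Q$ gives $K_\mS=\min_QL$, and the formula
follows from~\eqref{eq:direction}. For small steps,
\eqref{eq:nontrivial} at $\theta=\pi/4$ supplies a step $(i,j)$ with
$i+j>0$, and this must be $(1,0)$, $(0,1)$ or $(1,1)$.
\end{proof}

For a nontrivial small step model, write $S(1,y)=a_+y+a_0+a_-/y$.
By~\eqref{eq:ray}, $K_\mS(0)=\min_{y\geq1}S(1,y)$. This is $|\mS|$ if
$a_+\geq a_-$, and $a_0+2\sqrt{a_+a_-}$ otherwise. The value $K_\mS(\pi/2)$
is found from $S(x,1)$ in the same way. Together with $S(\alpha,\beta)$,
these are the four possible growth constants of Fayolle and Raschel.

\section{Extensions}\label{sec:ext}
Johnson, Mishna and Yeats conjectured that the best half space bound is
tight in every dimension. Garbit and Raschel~\cite[Section~3]{GaRa16} proved
this under nondegeneracy hypotheses, and their deduction applies directly to
Theorem~\ref{thm:cone}.

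\begin{cor}
Let $\mS\subset\RR^d$ be a finite multiset for which the orthant
$O=\RR_{\geq0}^d$ has an entry walk. Then the growth constant for $O$ is the
minimum of the growth constants for the half spaces $\{x:u\cdot x\geq0\}$
with $u\in O\setminus\{0\}$.
\end{cor}

\begin{proof}
An entry walk for $O$ is an entry walk for each of these half spaces. By
Theorem~\ref{thm:cone}, the growth constant is $\min_OL$ for the orthant and
$\min_{t\geq0}L(tu)$ for the half space. The rays spanned by the vectors $u$
cover $O$.
\end{proof}

Some hypothesis is needed. The steps $(2,-1)$ and $(-1,2)$ allow no quarter
plane walk of positive length, although their drift is $(1,1)$ and so
$K_\mS(\theta)=2$ for every $\theta\in[0,\pi/2]$.

\end{document}
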